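# Large Deviations Asymptotics and Multiplicative Ergodic Theory for Markov Processes Without Irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the large deviations theory of Donsker and Varadhan for a discrete-time Markov chain on a general state space, assuming only that it has an ergodic invariant probability measure. No irreducibility, density, continuity, reversibility or drift condition is imposed. There are four main results.

- *Multiplicative Poisson Inequality:* For each bounded functional $F$, this inequality is solved by a limit of gradients, at the level $\Lambda(F)$ given by the Donsker-Varadhan variational formula. For strongly ergodic chains the solution is a Lyapunov function.
- *Large Deviations:* Every ergodic chain satisfies the Donsker-Varadhan large deviations principle (LDP) from almost every initial state, once a negligible set of terminal states is discarded.
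- *Multiplicative Accessibility:* Nothing need be discarded if the cost of reaching each set of positive measure has all exponential moments. This condition is necessary and sufficient for a uniform version of the LDP. It follows from each of (DV3+), Doeblin's condition, hyperboundedness, and exponential decay of relative entropy.
- *Conditional Large Deviations:* Given its two endpoints, every stationary ergodic chain almost surely satisfies the theorems of Cramér and Sanov, with a deterministic rate function. So does every ergodic Markov field on $\mathbb Z^d$, given its boundary values.

## 1 Introduction and Main Results

Let $\Phi=\{\Phi(t)\}$ be a discrete-time Markov chain with transition kernel $P$ on a Polish space $\mathsf X$. Our only standing assumption is that $P$ has an invariant probability measure $\pi$ which is *ergodic*: if $P(x,A)=1$ for $\pi$-almost every $x\in A$, then $\pi(A)\in\{0,1\}$.

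We write $\mathcal B^+$ for the Borel sets of positive $\pi$-measure, and "a.e." refers to $\pi$. Set $[\nu\odot P](dx,dy)=\nu(dx)P(x,dy)$ and $\Gamma_0=\pi\odot P$. The nonlinear generator and the partial sums are
$$\mathcal H(V)=\log(Pe^V)-V,\qquad S_n(F)=\sum_{t=0}^{n-1}F(\Phi(t)).$$

Kontoyiannis and Meyn [15] obtain the LDP of Donsker and Varadhan [10] from the spectral theory of the kernels $e^FP$. Their condition (DV3+) consists of $\psi$-irreducibility and aperiodicity, a drift inequality (DV3) for $\mathcal H$, and a density assumption. Irreducibility typically fails for infinite particle systems, for many infinite-dimensional dynamics, and for chains in a random environment, because $P^n(x,\cdot)$ is singular with respect to $\pi$ for every $n$. In this paper we show that *for an ergodic chain, the only obstruction to the Donsker-Varadhan LDP lies in the endpoints of the path*. We also give a single weak condition that removes this obstruction.

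### 1.1 Multiplicative Ergodic Theory

Let $H(\cdot\|\cdot)$ denote relative entropy. Let $\mathcal S$ be the set of probability measures $\Gamma$ on $\mathsf X^2$ whose marginals are equal, $\Gamma_1=\Gamma_2\ll\pi$, and for which $h(\Gamma):=H(\Gamma\|\Gamma_1\odot P)$ is finite. For bounded measurable $F$ define
$$\Lambda(F):=\sup_{\Gamma\in\mathcal S}\,[\Gamma_1(F)-h(\Gamma)].\tag{1}$$

Two further conditions appear in some statements. Put $\beta(A)=\Gamma_0(A\times A^c)$. The chain is *strongly ergodic* if $\beta(A_k)\to0$ implies $\pi(A_k)(1-\pi(A_k))\to0$. Next, define the *access cost* of a set $A$ by
$$d_A(x):=\inf_{n\ge0}\,[\,n-\log P^n(x,A)\,].$$
We call the chain *multiplicatively accessible* if
$$\pi(e^{q\,d_A})<\infty\qquad\text{for all }q>0,\ A\in\mathcal B^+.\tag{MA}$$

**Theorem 1.1** (Multiplicative Ergodicity) *Let $F$ be bounded and measurable.*

1. *There are bounded functions $U_k$ such that $G(x,y)=\lim_k[U_k(y)-U_k(x)]$ exists $\Gamma_0$-a.e., is integrable with $\Gamma_0(G)\ge0$, and solves the multiplicative Poisson inequality*
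$$F(x)+\log\int P(x,dy)\,e^{G(x,y)}\le\Lambda(F)\qquad\text{a.e.}\tag{2}$$
2. *If $\Phi$ is strongly ergodic, then $\Lambda(F)$ is the logarithm of the generalized principal eigenvalue:*
$$\Lambda(F)=\min\{\lambda:\ \mathcal H(V)\le-F+\lambda\ \text{ a.e., for some }V:\mathsf X\to\mathbb R\}.$$
3. *Under (MA), $\ \frac1n\log\mathsf E_x[e^{S_n(F)}]\to\Lambda(F)$ for a.e. $x$.*

The three parts are Propositions 3.2, 3.3 and 3.4.

### 1.2 Large Deviations

An *observation* is a measurable map $\xi$ from $\mathsf X$ to a compact metric space $\mathsf Y$. Examples are a countable family of bounded functionals, or the embedding of $\mathsf X$ in a compactification. Let $\mathcal M_1$ be the space of probability measures on $\mathsf Y$ with the weak topology, and put
$$L_n=\frac1n\sum_{t=0}^{n-1}\delta_{\xi(\Phi(t))},\qquad I(\mu)=\sup_{g\in C(\mathsf Y)}[\mu(g)-\Lambda(g\circ\xi)].$$
Thus $I$ is the lower semicontinuous regularization of the Donsker-Varadhan entropy $\mu\mapsto\inf\{h(\Gamma):\Gamma\in\mathcal S,\ \Gamma_1\circ\xi^{-1}=\mu\}$. We write $I(O)=\inf_OI$.

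**Theorem 1.2** (LDP for Every Ergodic Chain) *For each observation there are a measurable $D:\mathsf X^2\to[0,\infty]$ obeying the triangle inequality, and constants $r_n=o(n)$, such that for a.e. $x$:*

1. *$\mathsf P_x$-almost surely, $D(x,\Phi(n))\le r_n$ for all large $n$.*
2. *The measures $\mathsf P_x\{L_n\in\cdot\,,\ D(x,\Phi(n))\le r_n\}$ satisfy the LDP with rate function $I$.*

*If $\Phi$ is strongly ergodic, then $D(x,\Phi(n))$ may be replaced by $W(\Phi(n))$ for some $W:\mathsf X\to[0,\infty)$.*

So the unrestricted LDP can fail only through paths that move at positive speed with respect to $D$. Under (MA) the restriction is not needed.

**Theorem 1.3** (LDP and (MA)) *The following are equivalent:*

*(a) Condition (MA) holds.*

*(b) For every observation, $\{L_n\}$ satisfies the LDP with rate function $I$ under $\mathsf P_x$ for a.e. $x$. Moreover, for each open $O$ and each $\delta>0$,*
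$$\frac1n\log\pi\big\{x:\ \mathsf P_x\{L_n\in O\}<e^{-n[I(O)+\delta]}\big\}\to-\infty.\tag{3}$$

*If both $\Phi$ and its time reversal satisfy (MA), then the same LDP holds under $\mathsf P_\pi$.*

Section 2 shows that (MA) follows from drift, Doeblin and uniform integrability conditions. It also follows from the entropy inequality $H(\mu P^m\|\pi)\le\kappa H(\mu\|\pi)+b$ with $\kappa<1$, and it is preserved when $P$ is mixed with any $\pi$-preserving kernel.

The last result conditions on the endpoints, and it holds in any dimension. Let $\{\Phi(t):t\in\mathbb Z^d\}$ be a stationary ergodic field with values in $\mathsf X$, marginal $\pi$ and shifts $\theta_t$. Put $C_n=\{0,\dots,n-1\}^d$. A *cube* $C=t+C_n$ has *core* $C^\circ=t+\{1,\dots,n-1\}^d$ and *closure* $\bar C=t+\{0,\dots,n\}^d$. Let $\mathcal G_C$ be generated by the values outside $C^\circ$, and write $\mathcal G_n=\mathcal G_{C_n}$.

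The field is *Markov* if, for each cube, the conditional law of the core given $\mathcal G_C$ depends only on the values on $\bar C\setminus C^\circ$. Here $S_n$ and $L_n$ denote the sum and the empirical measure over $C_n$. For a stationary chain, conditioning these on $\mathcal G_n$ means conditioning on $(\Phi(0),\Phi(n))$.

**Theorem 1.4** (Conditional LDP) *Let $\Phi$ be any stationary ergodic Markov chain or Markov field, and let $F\in L_1(\pi)$.*

1. *Almost surely,*
$$n^{-d}\log\mathsf E[e^{S_n(F)}|\mathcal G_n]\to\Lambda_\partial(F):=\sup_m\,m^{-d}\,\mathsf E\log\mathsf E[e^{S_m(F)}|\mathcal G_m]\in[\pi(F),\infty].$$
2. *Almost surely, the laws of $n^{-d}S_n(F)$ given $\mathcal G_n$ satisfy the full LDP on $\mathbb R$, with speed $n^d$ and rate function $J_F(c)=\sup_a[ac-\Lambda_\partial(aF)]$.*
3. *For each observation, almost surely the laws of $L_n$ given $\mathcal G_n$ satisfy the LDP with speed $n^d$ and rate function $I_\partial(\mu)=\sup_{g\in C(\mathsf Y)}[\mu(g)-\Lambda_\partial(g\circ\xi)]$.*

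For $\psi$-irreducible chains, LDPs with a restricted terminal state go back to Ney and Nummelin [20], who use regeneration. General lower bounds and the entropy form of the rate function are treated in [5, 13, 18]. De Acosta and Ney [6] prove LDPs for such chains under a strong recurrence condition, without densities. The example of Dupuis and Zeitouni [11] shows that the unmodified Donsker-Varadhan functional can be the wrong rate function when there are no densities.

Without $\psi$-irreducibility, the general upper bounds known to us rest on additional structure:

- the Feller property, where the bound need not be tight [10];
- reversibility or hypercontractivity [9];
- uniform integrability of the kernel [26];
- regular Lebesgue densities [4];
- the geometry of $\mathbb Z^d$, for random walks in a random environment [22, 24, 27].

For fields, the classical LDP [12] concerns Gibbs measures on which the boundary has a uniformly small effect. Theorem 1.4 allows arbitrary hard constraints and unbounded interactions.

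Several of our tools are borrowed. The lower bound by change of measure is standard [10, 13, 26]. The construction of $G$ adapts the minimax method of Kosygina, Rezakhanlou and Varadhan [16], as developed in [22, 24, 27]; we carry it out with no ellipticity and no underlying group. The step from $G$ to $V$ is a Markov version of an argument of Schmidt [25]. Conditioning on both endpoints was used by Peligrad [21] for the central limit theorem, and by Renger [23] for large deviations of finite chains. Subadditive methods in this spirit appear in [2, 8].

Under (DV3+), the results of [15] give more than ours in three respects: every initial state, the $\tau^{W_0}$-topology, and exact asymptotics. We do not obtain these, and our exceptional null set depends on the observation. Also, Theorems 1.2 and 1.4 reduce to the law of large numbers when the terminal state records the whole path (Example 3).

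**Conventions.** We write $\|F\|$ for the supremum norm, so that $|\Lambda(F)|\le\|F\|$. For a.e. $x$, the chain started at $x$ almost surely avoids a given $\pi$-null set, and its steps avoid a given $\Gamma_0$-null set. Inequalities that hold a.e. may therefore be iterated.

## 2 Structural Assumptions

### 2.1 Multiplicative Accessibility

Call $v:\mathsf X\to(0,\infty)$ *admissible* if $Pv\le Kv$ a.e. for some constant $K$. We may always take $K\ge e$.

**Lemma 2.1** *Condition (MA) holds if and only if $\pi(v^{-q})<\infty$ for all admissible $v$ and all $q>0$.*

*Proof.* Let $v$ be admissible, and choose $\eta>0$ with $A=\{v\ge\eta\}\in\mathcal B^+$. Then $v\ge\eta K^{-n}P^n(\cdot,A)$ for all $n$, so $v\ge\eta K^{-d_A}$ a.e. This gives one implication.

Conversely, given $A\in\mathcal B^+$, let $v=\sum_ne^{-2n}P^n(\cdot,A)$. Then $Pv\le e^2v$ and $v\le2e^{-d_A}$. The set $\{v=0\}$ is absorbing and misses $A$, so it is null. Hence $v$ agrees a.e. with an admissible function. $\square$

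### 2.2 Drift, Doeblin and Entropy Conditions

A set $C$ is *small* if $P^m(x,\cdot)\ge\epsilon\nu$ on $C$, for some $m$, some $\epsilon>0$ and some probability measure $\nu$. Let $\tau_C=\min\{t\ge0:\Phi(t)\in C\}$.

**Proposition 2.2** *Each of the following implies (MA):*

*(a) For each $N$ there is a small set $C$ with $\mathsf E_\pi[e^{N\tau_C}]<\infty$.*

*(b) For some $m$ and $1<p<\infty$, the norm of $\mathbb I_BP^m$ on $L_p(\pi)$ tends to zero as $\pi(B)\to0$.*

*(c) For some $m$, $0<\kappa<1$ and $b<\infty$, we have $H(\mu P^m\|\pi)\le\kappa H(\mu\|\pi)+b$ for all $\mu$.*

*(d) For some $m$ and $\epsilon>0$ we have $P^m\ge\epsilon P'$, where the kernel $P'$ preserves $\pi$, is ergodic, and satisfies (MA).*

*Proof.* Let $v$ be admissible. We verify the criterion of Lemma 2.1. If $v\ge\eta>0$ a.e. on a set $C$, then optional stopping of the supermartingale $K^{-t}v(\Phi(t))$ gives $v(x)\ge\eta\,\mathsf E_x[K^{-\tau_C}]$. By Jensen's inequality,
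$$\pi(v^{-q})\le\eta^{-q}\,\mathsf E_\pi[K^{q\tau_C}].\tag{4}$$

(a) On a small set, $v\ge\epsilon K^{-m}\nu(v)>0$ a.e., so (4) applies.

(b) Take $C=\{v\ge\eta\}$. Then $\mathsf P_\pi\{\tau_C>km\}\le\|\mathbb I_{C^c}P^m\|_{p\to p}^k$, so the right side of (4) is finite for small $\eta$.

(c) For bounded $f$ and $H(\mu\|\pi)<\infty$,
$$\mu(P^mf)-\kappa H(\mu\|\pi)\le\mu P^m(f)-H(\mu P^m\|\pi)+b\le\log\pi(e^f)+b.$$
The supremum over $\mu$ gives $\|e^{P^mf}\|_{L_{1/\kappa}}\le e^b\pi(e^f)$.

Since $v\wedge1$ is admissible, we may assume $v\le1$. Let $w=e^f=(v+\epsilon)^{-q}$. Jensen's inequality gives $P^mf\ge f-qm\log K$. Hence $\|w\|_{L_{1/\kappa}}\le c\,\pi(w)$ with $c=e^bK^{qm}$. By Hölder's inequality,
$$\pi(w)\le\eta^{-q}+c\,\pi\{v<\eta\}^{1-\kappa}\,\pi(w).$$
For small $\eta$ this yields $\pi(w)\le2\eta^{-q}$, uniformly in $\epsilon$. Let $\epsilon\downarrow0$.

(d) A function admissible for $P$ is admissible for $P'$. $\square$

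Condition (b) is Wu's uniform integrability [26], and it holds for hyperbounded kernels. Condition (a) holds with $C=\mathsf X$ for aperiodic, $\psi$-irreducible Doeblin chains.

Condition (a) also follows from drift. Suppose that $\Phi$ is $\psi$-irreducible and aperiodic, and satisfies (DV3): $\mathcal H(V)\le-\delta W+b\,\mathbb I_C$, with $V>0$, $W\ge1$ and $C$ small. The entrance time $\tau$ of $\{W\le r\}$ then satisfies $\mathsf E_x[e^{(\delta r-b)\tau}]\le e^{V(x)}$. By [15, Theorem 2.2], $\pi(e^{\eta V})<\infty$ for some $0<\eta\le1$. So if the sublevel sets of $W$ are small, Jensen's inequality gives (a), with no density assumption. Under (DV3+) with $W$ unbounded, the same argument applies to the sublevel sets of $V$, by [15, Lemma C.8].

### 2.3 Strong Ergodicity

By stationarity,
$$\mathsf P_\pi\{\Phi(0)\in B,\ \Phi(n)\notin B\}\le n\beta(B).\tag{5}$$
Consequently every $\alpha$-mixing chain is strongly ergodic. This includes every aperiodic $\psi$-irreducible chain.

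**Proposition 2.3** *Condition (MA) implies strong ergodicity.*

*Proof.* Suppose that $\beta(A_k)\to0$ and $\pi(A_k)\to a\in(0,1)$. Since $\|P\mathbb I_{A_k}-\mathbb I_{A_k}\|_{L_1}=2\beta(A_k)$, each weak limit point of $\mathbb I_{A_k}$ in $L_2(\pi)$ is $P$-invariant, hence equal to $a$. So $\pi(B\cap A_k)\to a\pi(B)$ for every $B$. Also $\beta(B\cap B')\le\beta(B)+\beta(B')$. By induction on $j$, there are sets $B$ with $\pi(B)$ arbitrarily close to $a^j$ and $\beta(B)$ arbitrarily small.

Choose integers $N_j$ with $e^{N_j}a^j\ge j$, and then sets $B_j$ with
$$a^j/2\le\pi(B_j)\le2a^j,\qquad N_j^2e^{N_j}\beta(B_j)\le a^j/4.$$
For large $j_0$, the complement $A$ of $\bigcup_{j\ge j_0}B_j$ lies in $\mathcal B^+$. If $d_A(x)<N$, then $\sum_{n<N}P^n(x,A)>e^{-N}$. By (5) and Markov's inequality, $\pi(B_j\cap\{d_A<N_j\})\le a^j/4$ for $j\ge j_0$. Thus $\pi(e^{d_A})\ge j/4$ for all large $j$, and (MA) fails. $\square$

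## 3 Multiplicative Ergodic Theory

### 3.1 Twisted Kernels

Joint convexity of relative entropy shows that $h$ is convex, also under countable mixtures. Call $\Gamma\in\mathcal S$ *full* if $\Gamma\ge c\Gamma_0$ for some $c>0$. Since $h(\Gamma_0)=0$, mixing with $\Gamma_0$ shows that the supremum in (1) may be restricted to full measures.

A full $\Gamma$ is equivalent to $\Gamma_0$. We may write $\Gamma=\Gamma_1\odot\check P$, where $\check P(x,dy)=e^{M(x,y)}P(x,dy)$ is a transition kernel, $M\in L_1(\Gamma)$ is real-valued, and $\Gamma(M)=h(\Gamma)$. The stationary law $\check{\mathsf P}_\Gamma$ of this twisted chain is ergodic, because $\Gamma(A\times A^c)=0$ implies $\beta(A)=0$.

**Lemma 3.1** *Let $\Gamma$ be full, and let $E_n\in\sigma(\Phi(0),\dots,\Phi(n))$.*

*(i) If $\check{\mathsf P}_\Gamma(E_n)\to1$, then $\liminf\frac1n\log\mathsf P_\pi(E_n)\ge-h(\Gamma)$.*

*(ii) If $\check{\mathsf P}_\Gamma$-almost surely $E_n$ occurs for all large $n$, then the same bound holds under $\mathsf P_x$ for a.e. $x$.*

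*Proof.* Let $M_n=\sum_{t<n}M(\Phi(t),\Phi(t+1))$, so that $M_n/n\to h(\Gamma)$ almost surely under $\check{\mathsf P}_\Gamma$. For $c>h(\Gamma)$,
$$\mathsf P_x(E_n)\ge e^{-nc}\,\check{\mathsf P}_x(E_n\cap\{M_n\le nc\}).$$
The last probability tends to one, in $\pi$-measure in case (i) and a.e. in case (ii). $\square$

### 3.2 The Multiplicative Poisson Inequality

We use two classical results. Ky Fan's minimax theorem allows the exchange of $\max_\rho$ and $\inf_U$ when $\rho$ ranges over a compact convex set, and the function is continuous and affine in $\rho$ and convex in $U$. Komlós' theorem [14] states that an $L_1$-bounded sequence has a subsequence whose arithmetic means converge almost everywhere to an integrable function.

**Proposition 3.2** *Let $F$ be bounded and let $\Gamma^*$ be full. There are bounded functions $U_k$ such that*
$$G(x,y):=\liminf_k\,[U_k(y)-U_k(x)],\qquad x,y\in\mathsf X,$$
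*is $\Gamma_0$-a.e. a finite limit, lies in $L_1(\Gamma^*)$, and satisfies (2). Moreover, $\Gamma(G)\ge0$ for each $\Gamma\in\mathcal S$ dominated by a multiple of $\Gamma^*$.*

*Proof.* Let $\nu=\Gamma^*_1$. For $R=2,4,8,\dots$ let
$$\mathcal R_R=\{\rho:\ 0\le\rho\le R,\ \nu(\rho)=1\},$$
a weak\* compact convex subset of $L_\infty(\nu)$. The operator $\mathcal H$ is pointwise convex, by Hölder's inequality. The minimax theorem and Lemma A.1 give, with $U$ ranging over bounded functions,
$$\inf_U\max_{\rho\in\mathcal R_R}\nu\big(\rho\,[F+\mathcal H(U)]\big)=\max_{\rho\in\mathcal R_R}\inf_U\nu\big(\rho\,[F+\mathcal H(U)]\big)\le\Lambda(F).$$
Hence there is a bounded $U^R$ such that $w_R:=F+\mathcal H(U^R)-\Lambda(F)-1/R$ satisfies
$$\nu(\rho\,w_R)\le0,\qquad\rho\in\mathcal R_R.\tag{6}$$

We next show that $w_R^+$ is small. The set $A=\{w_R>0\}$ has $\nu(A)<1/R$, since otherwise $\rho=\mathbb I_A/\nu(A)$ violates (6). So $\rho=\frac R2\mathbb I_A+1-\frac R2\nu(A)$ belongs to $\mathcal R_R$. By Lemma A.1, $\nu(w_R)\ge-b$, where $b=2\|F\|+1+h(\Gamma^*)$. Now (6) gives $\nu(w_R^+)\le2b/R$. In particular, $w_R^+\to0$ a.e., and $\sup_Rw_R^+$ is $\nu$-integrable.

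Let $M$ be the log-density associated with $\Gamma^*$ in Section 3.1, and define $N_R$ by
$$G_R(x,y):=U^R(y)-U^R(x)=N_R(x,y)+M(x,y)+\mathcal H(U^R)(x).$$
Then $\Gamma^*(e^{N_R})=1$ and $\mathcal H(U^R)\le w_R^++b$. It follows that $\{G_R^+\}$ is uniformly integrable under $\Gamma^*$. As $\Gamma^*(G_R)=0$, the sequence $\{G_R\}$ is bounded in $L_1(\Gamma^*)$.

Apply Komlós' theorem, and let $U_k$ be the corresponding arithmetic means of the $U^R$. By convexity, $F+\mathcal H(U_k)\le\Lambda(F)+o(1)$ a.e., and Fatou's lemma gives (2).

Finally, let $\Gamma$ be as in the statement. Under $\Gamma$ the functions $U_k(y)-U_k(x)$ have mean zero and uniformly integrable positive parts. Fatou's lemma, applied to the negative parts, gives $\Gamma(G)\ge0$. $\square$

The essential point is that $G$ telescopes. Almost surely,
$$G(\Phi(0),\Phi(n))=\sum_{t<n}G(\Phi(t),\Phi(t+1)),\tag{7}$$
so the sum depends only on the endpoints. Iterating (2) gives
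$$\mathsf E_x\big[\exp\big(S_n(F)+G(x,\Phi(n))\big)\big]\le e^{n\Lambda(F)}\qquad\text{a.e.}\tag{8}$$

**Proposition 3.3** *If $\Phi$ is strongly ergodic, then $G(x,y)=V(y)-V(x)$ holds $\Gamma_0$-a.e. for some $V:\mathsf X\to\mathbb R$, and Theorem 1.1 (2) holds.*

*Proof.* We claim that if functions $w_i$ have median zero and $w_i(y)-w_i(x)\to0$ in $\Gamma_0$-measure, then $w_i\to0$ in $\pi$-measure. Otherwise, after passing to a subsequence and changing signs, $\pi\{w_i>\delta\}\ge\delta$ for some $\delta>0$. The sets $\{w_i>s\}$, $0<s<\delta$, then have measure in $[\delta,\frac12]$, while
$$\int_0^\delta\beta(\{w_i>s\})\,ds\le\int\big(|w_i(y)-w_i(x)|\wedge\delta\big)\,d\Gamma_0\to0.$$
This contradicts strong ergodicity.

Apply the claim to $U_k-U_l$, centered at a median, as $k,l\to\infty$. It shows that $U_k(y)-U_k(x)$ is Cauchy in $\pi\otimes\pi$-measure. By Fubini's theorem there are a point $x_0$ and a subsequence along which $V(y)=\lim[U_k(y)-U_k(x_0)]$ exists and is finite a.e. This is the required function, and (2) becomes $\mathcal H(V)\le-F+\Lambda(F)$.

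Conversely, suppose that $\mathcal H(V)\le-F+\lambda$ a.e. for some real-valued $V$. Then $Y_n=S_n(F)+V(\Phi(n))-V(\Phi(0))$ satisfies $\mathsf E_\pi[e^{Y_n}]\le e^{n\lambda}$. For full $\Gamma$, stationarity gives $Y_n/n\to\Gamma_1(F)$ in $\check{\mathsf P}_\Gamma$-probability. Lemma 3.1 (i) yields $\lambda\ge\Gamma_1(F)-h(\Gamma)$, so $\lambda\ge\Lambda(F)$. $\square$

### 3.3 Free Endpoints

**Proposition 3.4** *Under (MA), for bounded $F$, $\ \frac1n\log\mathsf E_x[e^{S_n(F)}]\to\Lambda(F)$ a.e. If the time-reversed kernel $P^*$ also satisfies (MA), the same limit holds for $\mathsf E_\pi$.*

*Proof.* Both lower bounds follow from Lemma 3.1, with $E_n=\{S_n(F)\ge n[\Gamma_1(F)-\epsilon]\}$.

By Propositions 2.3 and 3.3, there is $v=e^V$ with $e^FPv\le e^{\Lambda(F)}v$ a.e. Thus $Pv\le Kv$ with $K=e^{2\|F\|+1}$. By Lemma 2.1, the sets $B_n=\{v<e^{-\epsilon n}\}$ satisfy $\frac1n\log\pi(B_n)\to-\infty$. Therefore $\sum_ne^{2n\|F\|}P^n(x,B_n)$ is $\pi$-integrable, hence finite a.e. We have
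$$\mathsf E_x[e^{S_n(F)}]\le e^{n[\Lambda(F)+\epsilon]}v(x)+e^{n\|F\|}P^n(x,B_n).$$
For a.e. $x$ the last term is $O(e^{-n\|F\|})$, and so it is $O(e^{n\Lambda(F)})$. This proves the first limit.

For the second, choose $c$ with $A=\{v\le c\}\in\mathcal B^+$. By stationarity and the Markov property,
$$\mathsf E_\pi\big[P^{*k}(\Phi(0),A)\,e^{S_n}v(\Phi(n))\big]=\mathsf E_\pi\big[\mathbb I_A(\Phi(0))\,e^{S_{n+k}-S_k}v(\Phi(n+k))\big]\le cK^ke^{n\Lambda(F)}.$$
So $w=\sum_k(2K)^{-k}P^{*k}(\cdot,A)$ satisfies
$$\mathsf E_\pi[w(\Phi(0))\,e^{S_n}v(\Phi(n))]\le2c\,e^{n\Lambda(F)}.$$
As in Lemma 2.1, $w$ is admissible for $P^*$. Hence the event that $w(\Phi(0))<e^{-\epsilon n}$ or $v(\Phi(n))<e^{-\epsilon n}$ has superexponentially small probability. The upper bound follows as before. $\square$

### 3.4 Conditioned Endpoints

Here $\Phi$ is a stationary ergodic Markov field. Let $C^1,\dots,C^k$ be disjoint cubes contained in a cube $C$, and let $\mathcal K\supset\mathcal G_C$ be generated by the values outside their cores. The closure of each $C^i$ misses the other cores. Conditioning on $\mathcal G_{C^1},\dots,\mathcal G_{C^k}$ in turn shows that, for $g_i\ge0$ depending only on the values in $\bar C^i$,
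$$\mathsf E\Big[\prod_ig_i\,\Big|\,\mathcal K\Big]=\prod_i\mathsf E[g_i|\mathcal G_{C^i}].\tag{9}$$
For any $Z\ge0$, the conditional Markov inequality gives
$$\mathsf P\big\{\mathsf E[Z|\mathcal K]>e^s\,\mathsf E[Z|\mathcal G_C]\big\}\le e^{-s}.\tag{10}$$

We also use the Akcoglu-Krengel theorem [1]. Let $\{X_R\}$ be a stationary integrable family indexed by lattice rectangles, with $X_R\ge\sum_iX_{R_i}$ whenever the $R_i$ partition $R$. If $\sup_R\mathsf E[X_R]/|R|<\infty$, then $n^{-d}X_{C_n}$ converges almost surely.

*Proof of Theorem 1.4 (1).* Let $S_C=\sum_{t\in C}F(\Phi(t))$, and define
$$\Delta_C=\log\mathsf E[e^{S_C}|\mathcal G_C]-S_C,\qquad\lambda=\sup_m\,m^{-d}\,\mathsf E[\Delta_{C_m}].$$
By Jensen's inequality, $\Delta_C$ has integrable negative part and nonnegative mean. By the ergodic theorem it suffices to prove that $n^{-d}\Delta_{C_n}\to\lambda$.

From (9), $\mathsf E[e^{S_C}|\mathcal K]=\exp(S_C+\sum_i\Delta_{C^i})$. Then (10) shows that $\Delta$ is superadditive up to an exponential tail:
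$$\mathsf P\Big\{\sum_i\Delta_{C^i}>\Delta_C+s\Big\}\le e^{-s}.\tag{11}$$

Fix $m$. For each $u\in C_m$, apply (11) with $s=2\log n$ to the cubes $t+C_m\subset C_n$ with $t\in u+m\mathbb Z^d$. Use the Borel-Cantelli lemma and average over $u$. Almost surely, for large $n$,
$$\Delta_{C_n}\ge m^{-d}\sum_{t\in C_{n-m+1}}\Delta_{t+C_m}-2\log n.$$
The ergodic theorem now gives $\liminf n^{-d}\Delta_{C_n}\ge\lambda$.

For the upper bound we may assume $\lambda<\infty$. Fix $0<\epsilon<1$, and give a cube of side $\ell$ the penalty $c(C)=\log(2\ell^2/\epsilon)$. For a rectangle $R$ let
$$X_R=\max\sum_i\,[\Delta_{C^i}-c(C^i)],$$
where the maximum is over all families of disjoint cubes in $R$, including the empty family. Then $\{X_R\}$ is nonnegative, integrable, stationary and superadditive. Summing over families,
$$\sum\exp\Big(-\sum_ic(C^i)\Big)\le\prod_{C\subset R}\big(1+e^{-c(C)}\big)\le\exp\Big(|R|\sum_\ell\frac{\epsilon}{2\ell^2}\Big)\le e^{\epsilon|R|}.$$
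A union bound in (11) therefore gives $\mathsf P\{X_{C_n}>\Delta_{C_n}+\epsilon n^d+s\}\le e^{-s}$. Hence
$$\mathsf E[X_{C_n}]\le(\lambda+\epsilon)n^d+1.$$
Translates of any $R$ tile arbitrarily large cubes, so $\mathsf E[X_R]\le(\lambda+\epsilon)|R|$.

Thus $n^{-d}X_{C_n}$ converges almost surely, and by Fatou's lemma the limit has mean at most $\lambda+\epsilon$. Since $\Delta_{C_n}\le X_{C_n}+c(C_n)$ and $\epsilon$ is arbitrary, $\mathsf E[\limsup n^{-d}\Delta_{C_n}]\le\lambda$. Together with the lower bound, this proves the claim. $\square$

## 4 Entropy, Duality and Convexity

By the Fenchel-Moreau theorem, the biconjugate of a proper nonnegative convex function is its lower semicontinuous regularization. Regularization does not change the infimum over an open set. Hence, for open $O\subset\mathcal M_1$,
$$I(O)=\inf\{h(\Gamma):\ \Gamma\text{ full},\ \Gamma_1\circ\xi^{-1}\in O\}.\tag{12}$$

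The conditional rate functions have a similar form, in which the change of measure must preserve the law of the boundary. Let $\mathcal D_m$ be the set of positive functions $\zeta$ of the values in $\bar C_m$, with $\log\zeta$ bounded and $\mathsf E[\zeta|\mathcal G_m]=1$. For $\zeta\in\mathcal D_m$ put
$$\nu_\zeta(F)=m^{-d}\,\mathsf E[\zeta S_m(F)],\qquad h(\zeta)=m^{-d}\,\mathsf E[\zeta\log\zeta].$$
Below, $\zeta$ ranges over the disjoint union of the $\mathcal D_m$.

**Proposition 4.1** (Conditional Rates as Relative Entropy) *For $F\in L_1(\pi)$ we have $\Lambda_\partial(F)=\sup_\zeta[\nu_\zeta(F)-h(\zeta)]$. For open sets $O$,*
$$\inf_OJ_F=\inf\{h(\zeta):\nu_\zeta(F)\in O\},\qquad\inf_OI_\partial=\inf\{h(\zeta):\nu_\zeta\circ\xi^{-1}\in O\}.$$

*Proof.* Write $S=S_m(F)$. The conditional Jensen inequality gives
$$\mathsf E[\zeta S]-\mathsf E[\zeta\log\zeta]\le\mathsf E\log\mathsf E[e^S|\mathcal G_m].$$
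Let $T$ be $S$ truncated to $[-K,K]$, and take $\zeta=e^T/\mathsf E[e^T|\mathcal G_m]$. The left side becomes $\mathsf E\log\mathsf E[e^T|\mathcal G_m]+\mathsf E[\zeta(S-T)]$. Since $\zeta\le1$ on $\{S<-K\}$, this is at least
$$\mathsf E\log\mathsf E[e^{S\wedge K}|\mathcal G_m]-\mathsf E[(S+K)^-].$$
Letting $K\to\infty$ proves the first formula.

By (9), the product of the translates of $\zeta\in\mathcal D_m$ over the $k^d$ cubes tiling $C_{km}$ lies in $\mathcal D_{km}$, with the same $\nu_\zeta$ and $h(\zeta)$. So any two densities can be placed in a common $\mathcal D_m$, where $\nu_\zeta$ is affine and $h$ is convex. Thus $c\mapsto\inf\{h(\zeta):\nu_\zeta(F)=c\}$ is convex, with conjugate $a\mapsto\Lambda_\partial(aF)$. The Fenchel-Moreau theorem gives the formula for $J_F$. The argument for $I_\partial$ is the same. $\square$

For irreducible chains the conditional rate function is that of Donsker and Varadhan, with no drift or density assumption.

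**Proposition 4.2** *For an ergodic chain and bounded $F$, $\ \Lambda_\partial(F)\le\Lambda(F)$. If $\Phi$ is $\psi$-irreducible and aperiodic, then equality holds, and $I_\partial=I$.*

*Proof.* Let $Z_n=\mathsf E[e^{S_n(F)}|\Phi(0),\Phi(n)]$. By (8), $\mathsf E_\pi[Z_ne^{G(\Phi(0),\Phi(n))}]\le e^{n\Lambda(F)}$. By (7), $G(\Phi(0),\Phi(n))/n\to\Gamma_0(G)\ge0$. The inequality follows from Theorem 1.4 (1).

Now let $\lambda>\Lambda_\partial(F)$ and let $\Gamma$ be full. The twisted kernel is also $\psi$-irreducible and aperiodic. So the law of $(\Phi(0),\Phi(n))$ converges in total variation, to $\pi\otimes\pi$ under $\mathsf P_\pi$ and to $\Gamma_1\otimes\Gamma_1$ under $\check{\mathsf P}_\Gamma$ [19, Chapter 13]. These limits are equivalent measures. The endpoint event $E_n=\{Z_n\le e^{n\lambda}\}$ has $\mathsf P_\pi(E_n)\to1$, and hence $\check{\mathsf P}_\Gamma(E_n)\to1$. Since $\mathsf E_\pi[e^{S_n(F)}\mathbb I_{E_n}]\le e^{n\lambda}$, Lemma 3.1 (i) gives $\lambda\ge\Gamma_1(F)-h(\Gamma)$. $\square$

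## 5 Large Deviations Asymptotics

The upper bounds on $\mathcal M_1$ all use one standard fact. If the limiting log-moment generating function is at most $\Lambda(g\circ\xi)$ for $g$ in a dense subset of $C(\mathsf Y)$, then the upper bound holds with rate function $I$. This follows from Chebyshev's inequality and compactness of $\mathcal M_1$, as in [7, Theorem 4.5.3], because $\Lambda$ is Lipschitz in the supremum norm. It applies equally to sub-probability measures, and to $\Lambda_\partial$.

### 5.1 The LDP for Every Ergodic Chain

*Proof of Theorem 1.2.* The space $\mathcal M_1$ has a countable base. So there is a countable family of full measures $\Gamma^i$, containing $\Gamma_0$, that achieves the infimum (12) for every open set. Choose weights $c_i>0$ with $\sum c_i=1$ and $\sum c_ih(\Gamma^i)<\infty$. Then $\Gamma^*=\sum c_i\Gamma^i$ is full.

Let $\{g_j\}$ be dense in $C(\mathsf Y)$. Let $G_j$ be given by Proposition 3.2, for $F_j=g_j\circ\xi$ and this $\Gamma^*$. Choose $a_j>0$ with $\sum a_j\Gamma^*(|G_j|)<\infty$, and set
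$$D=\sum_ja_jG_j^-.$$
Each $G_j^-(x,y)$ has the form $\limsup_k[U_k(x)-U_k(y)]^+$, so $D$ obeys the triangle inequality. By (7),
$$D(\Phi(0),\Phi(n))\le\sum_{j\le k}a_jG_j^-(\Phi(0),\Phi(n))+\sum_{t<n}\sum_{j>k}a_j\,|G_j|(\Phi(t),\Phi(t+1)).$$
Under $\check{\mathsf P}_{\Gamma^i}$ the first sum is $o(n)$ almost surely, because $\Gamma^i(G_j)\ge0$. The second, divided by $n$, converges to $\sum_{j>k}a_j\Gamma^i(|G_j|)$, which vanishes as $k\to\infty$.

Hence $D(\Phi(0),\Phi(n))/n\to0$ almost surely under $\mathsf Q=\sum c_i\check{\mathsf P}_{\Gamma^i}$. Choose $n_k\uparrow\infty$ so that
$$\mathsf Q\Big\{\sup_{n\ge n_k}D(\Phi(0),\Phi(n))/n>1/k\Big\}\le2^{-k},$$
and put $r_n=n/k$ for $n_k\le n<n_{k+1}$. Under each $\check{\mathsf P}_{\Gamma^i}$, almost surely $D(\Phi(0),\Phi(n))\le r_n$ for all large $n$. The case $\Gamma^i=\Gamma_0$ is part 1.

If $O$ is open and $\Gamma_1^i\circ\xi^{-1}\in O$, then Lemma 3.1 (ii) applies to $E_n=\{L_n\in O,\ D(\Phi(0),\Phi(n))\le r_n\}$. Using the countable base, we obtain the lower bound for all open sets outside a single null set.

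On the event $D(x,\Phi(n))\le r_n$ we have $G_j(x,\Phi(n))\ge-r_n/a_j$. So (8) gives, for a.e. $x$ and all $j$ and $n$,
$$\mathsf E_x\big[e^{nL_n(g_j)}\,\mathbb I\{D(x,\Phi(n))\le r_n\}\big]\le e^{n\Lambda(F_j)+r_n/a_j}.$$
The upper bound follows.

In the strongly ergodic case, $G_j(x,y)=V_j(y)-V_j(x)$. Decrease the $a_j$ so that $W=\sum a_j|V_j|$ is finite a.e., and set $W=0$ on the exceptional set. Under $\check{\mathsf P}_{\Gamma^i}$, the sequence $V_j(\Phi(n))/n$ converges almost surely by (7), and stationarity forces the limit to be zero. The same tail estimate gives $W(\Phi(n))=o(n)$. The rest of the proof is unchanged. $\square$

### 5.2 The LDP under (MA)

*Proof of Theorem 1.3.* Assume (MA). The lower bounds under $\mathsf P_x$ and $\mathsf P_\pi$ follow from Lemma 3.1 and (12), as above. The upper bounds follow from Proposition 3.4, applied to each $F_j$.

To prove (3) we may assume $I(O)<\infty$. Choose $\mu\in O$ with $I(\mu)<I(O)+\delta/2$. Take $\epsilon<\min(\delta,1)/2$ such that $O$ contains the Lévy-Prokhorov ball of radius $2\epsilon$ about $\mu$, and let $O'$ be the open ball of radius $\epsilon$. By the lower bound, for some $N$ the set
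$$A=\big\{y:\ \mathsf P_y\{L_k\in O'\}\ge e^{-k[I(O)+\delta/2]}\text{ for all }k\ge N\big\}$$
lies in $\mathcal B^+$.

Suppose $n\ge2N$ and $d_A(x)<\epsilon n$. Then $P^j(x,A)>e^{-\epsilon n}$ for some $j<\epsilon n$. Deleting the first $j$ samples moves $L_n$ by less than $\epsilon$. The Markov property therefore gives $\mathsf P_x\{L_n\in O\}\ge e^{-n[I(O)+\delta]}$. By (MA), $\pi\{d_A\ge\epsilon n\}$ is superexponentially small, and (3) follows.

Conversely, assume (b) and let $A\in\mathcal B^+$. Take $\xi=\mathbb I_A$, $O=\{\mu:\mu\{1\}>0\}$ and $\delta=1$, so that $I(O)=0$. If $\mathsf P_x\{L_n\in O\}\ge e^{-n}$, then $P^j(x,A)\ge e^{-n}/n$ for some $j<n$, and so $d_A(x)\le3n$. Thus (3) gives $\frac1n\log\pi\{d_A>3n\}\to-\infty$, which is (MA). $\square$

A drift condition is needed only to keep mass from escaping. Suppose $\mathcal H(V)\le-W+b$, where $V\ge0$ is finite and $W\ge0$ has compact sublevel sets. Then $\mathsf E_x[e^{S_n(W)}]\le e^{V(x)+nb}$, so the empirical measures of $\Phi$ are exponentially tight. Let $\xi$ embed $\mathsf X$ in a metrizable compactification. The lower bound forces $I=\infty$ at measures not carried by $\mathsf X$. The LDPs under $\mathsf P_x$ in Theorems 1.2 and 1.3 then hold in the weak topology of $\mathsf X$ itself [7, Lemma 4.1.5].

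### 5.3 The Conditional LDP

**Lemma 5.1** *Let $\zeta\in\mathcal D_m$, let $F_1,\dots,F_k\in L_1(\pi)$, and let $\epsilon>0$. Put $E_n=\{\max_i|n^{-d}S_n(F_i)-\nu_\zeta(F_i)|<\epsilon\}$. Then, almost surely,*
$$\liminf n^{-d}\log\mathsf P(E_n|\mathcal G_n)\ge-h(\zeta).$$

*Proof.* Take the cubes $t+C_m$, $t\in T_n$, of Lemma A.2, and let $\mathcal K_n$ be generated by the values outside their cores. Put $\zeta_n=\prod_{t\in T_n}\zeta\circ\theta_t$. By (9), $\check{\mathsf P}_n(E)=\mathsf E[\zeta_n\mathbb I_E|\mathcal K_n]$ defines a random probability measure under which the cores are independent.

For integrable $g$ depending on the values in $\bar C_m$, let $Y_n(g)=n^{-d}\sum_{t\in T_n}g\circ\theta_t$. Its $\check{\mathsf P}_n$-mean is $Y_n(\mathsf E[\zeta g|\mathcal G_m])$. By Lemma A.2 this converges almost surely to $m^{-d}\mathsf E[\zeta g]$. For bounded $g$, the $\check{\mathsf P}_n$-variance is $O(n^{-d})$. For general $g$, truncate at level $K$ and apply the convergence of means to $|g|\,\mathbb I\{|g|>K\}$. We conclude that, almost surely,
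$$Y_n(g)\to m^{-d}\,\mathsf E[\zeta g]\quad\text{in }\check{\mathsf P}_n\text{-probability}.$$

Apply this with $g=\log\zeta$ and $g=S_m(F_i)$. The contribution of the uncovered sites to $n^{-d}S_n(F_i)$ is $\mathcal K_n$-measurable. It is bounded by $n^{-d}S_n(|F_i|)-Y_n(S_m(|F_i|))$, which tends to zero almost surely. So for $c>h(\zeta)$, almost surely for large $n$,
$$\mathsf P(E_n|\mathcal K_n)\ge e^{-cn^d}\,\check{\mathsf P}_n\big(E_n\cap\{\log\zeta_n\le cn^d\}\big)\ge\tfrac12e^{-cn^d}.$$
By (10) and the Borel-Cantelli lemma, $\mathsf P(E_n|\mathcal G_n)\ge n^{-2}\,\mathsf P(E_n|\mathcal K_n)$ for all large $n$. $\square$

*Proof of Theorem 1.4 (2) and (3).* The lower bounds follow from Proposition 4.1 and Lemma 5.1, since countably many $\zeta$ and countably many neighborhoods suffice. The upper bound in (3) follows from part (1), applied to each $g_j\circ\xi$.

For the upper bound in (2), note that $a\mapsto\Lambda_\partial(aF)$ is convex and lower semicontinuous, vanishes at zero, and dominates $a\pi(F)$. So for $c\ge\pi(F)$, the supremum defining $J_F(c)$ may be restricted to rational $a\ge0$. Part (1) and Chebyshev's inequality give the bound $-J_F(c)$ for all the half-lines $[c,\infty)$, $c\ge\pi(F)$, outside one null set. Lower half-lines are treated in the same way.

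A closed set containing $\pi(F)$ needs no bound, as $J_F(\pi(F))=0$. Any other closed set is covered by at most two such half-lines whose endpoints belong to the set. $\square$

### 5.4 Examples

**Example 1.** Let $\mathsf X=\{0,1\}^{\mathbb Z}$ with $\pi$ the uniform product measure. Let $P'$ resample each coordinate independently with probability $\frac12$. This kernel is ergodic and hypercontractive. Let $T$ be the deterministic shift, and put $P=(1-\epsilon)T+\epsilon P'$ with $0<\epsilon<1$. By Proposition 2.2 (b) and (d), both $P$ and $P^*$ satisfy (MA), so all of Theorem 1.3 applies.

This chain is not reversible. It is not $\psi$-irreducible, since each $P^n(x,\cdot)$ is singular with respect to $\pi$. No power of $P$ is uniformly integrable, since $P^m\ge(1-\epsilon)^mT^m$.

**Example 2.** The restriction in Theorem 1.2 cannot be dropped in general, and no fixed exponent $q$ suffices in (MA).

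On $\mathbb Z_+$ let $P(0,k)=(1-\rho)\rho^k$, and $P(k,k-1)=1$ for $k\ge1$. Then $\pi(k)=(1-\rho)\rho^k$ and $d_A(k)\le k+d_A(0)$. So $\pi(e^{qd_A})<\infty$ for all $A\in\mathcal B^+$ and all $q<\log(1/\rho)$, a threshold that can be made arbitrarily large.

For $j\ge3$ let $n_j=j!$. Set $F=-1$ on $(n_j,2n_j]$, $F=1$ on $(2n_j,3n_j]$, and $F=0$ elsewhere. A first jump to $3n_j$ shows that
$$\mathsf P_0\{S_n\ge n/2\}\ge(1-\rho)\rho^{3n}\qquad\text{for }n=n_j+1.$$
Each completed descent contributes at most zero to $S_n$. If no jump exceeds $n_{j+1}$, the unfinished descent contributes at most $n_j$. Hence
$$\mathsf P_0\{S_n>n/4\}\le n\rho^{\,n_{j+1}}\qquad\text{for }n=8n_j,$$
which is superexponentially small. So under $\mathsf P_0$ the averages $S_n/n$ satisfy no LDP, whatever the rate function. Related examples are in [3].

**Example 3.** Let $\Phi(t+1)=\frac12[\Phi(t)+N(t+1)]$ on $[0,1)$, where the $N(t)$ are independent fair bits and $\pi$ is Lebesgue measure. Here $\Phi(t)=2\Phi(t+1)\bmod1$, so the terminal state determines the path. Ergodicity of the doubling map gives $\mathcal S=\{\Gamma_0\}$, and $\Lambda(F)=\Lambda_\partial(F)=\pi(F)$. Every large deviation of this chain is recorded in its endpoint, and Theorems 1.2 and 1.4 give no information about its probability.

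## Appendix

The first lemma is the duality formula of Donsker and Varadhan [10]. We include a proof to show that no continuity of $P$ is needed.

**Lemma A.1** *For each probability measure $\nu\ll\pi$,*
$$\inf\{h(\Gamma):\ \Gamma\in\mathcal S,\ \Gamma_1=\nu\}=-\inf_{U\text{ bounded}}\nu(\mathcal H(U)).$$

*Proof.* Identify measures $\mu\ll\pi$ with elements of $L_1(\pi)$, and let
$$\varphi(\mu)=\inf\{H(\Gamma\|\nu\odot P):\ \Gamma_1=\nu,\ \Gamma_2=\mu\}.$$
This function is proper and convex. Sublevel sets of relative entropy are weakly compact in $L_1(\nu\odot P)$, and the marginal maps are bounded and linear. So $\varphi$ is weakly lower semicontinuous. Maximizing over the conditional law of $y$ given $x$ shows that its conjugate is $U\mapsto\nu(\log Pe^U)$. The Fenchel-Moreau theorem gives $\varphi(\nu)=\sup_U[\nu(U)-\nu(\log Pe^U)]$, as claimed. $\square$

The second lemma is needed because the field need not be ergodic under the sublattice $m\mathbb Z^d$.

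**Lemma A.2** *For each $m$ there are sets $T_n\subset\mathbb Z^d$ such that the cubes $t+C_m$, $t\in T_n$, are disjoint and contained in $C_n$, and for each integrable $g$,*
$$n^{-d}\sum_{t\in T_n}g\circ\theta_t\to m^{-d}\,\mathsf E[g]\qquad\text{almost surely.}$$

*Proof.* List the points of $C_m$ as $u_1,\dots,u_N$, where $N=m^d$. Cut $C_n$ into the $N$ slabs $(j-1)n/N\le t_1<jn/N$. In slab $j$, take every cube $t+C_m$ that it contains with $t\in u_j+m\mathbb Z^d$.

Writing $t=u_j+ms$, the index $s$ ranges over the difference of two boxes with a corner at the origin, the smaller one being empty when $j=1$. These boxes increase with $n$, and their sides are asymptotically proportional to $n$. Let $\mathcal I$ be the $\sigma$-field of $m\mathbb Z^d$-invariant events. By the pointwise ergodic theorem for increasing boxes [17, Chapter 6], slab $j$ contributes the limit $N^{-1}m^{-d}\,\mathsf E[g|\mathcal I]\circ\theta_{u_j}$. The sum of these limits is invariant under all shifts, so it equals its mean, $m^{-d}\,\mathsf E[g]$. $\square$
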